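\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\sS}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\SD}{\sS^{\DD}}
\newcommand{\Sets}{\mathrm{Sets}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Functorial factorizations for small diagrams]
{Functorial factorizations for small diagrams over large categories}
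\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\DD$ be an arbitrary simplicial category. We show that the small
functors from $\DD$ to simplicial sets form a projective simplicial
model category with functorial factorizations if and only if they form
a complete, well-powered category, and we translate well-poweredness
into an elementary condition on $\DD$. The condition fails for small
functors from spaces to spaces, which have no cofibrant replacement
functor at all. For a suitable cocomplete $\DD$, no model structure with
objectwise weak equivalences has functorial factorizations. As an
application of the positive half, we show that the generalized small
object argument can always be made functorial in a locally presentable
category.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sS$ for the category of simplicial sets and $\SD$ for the
category of small functors from a simplicial category $\DD$ to $\sS$.
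Chorny and Dwyer \cite[Thm.~3.1]{CD} proved that, for cocomplete $\DD$,
the objectwise weak equivalences and fibrations make $\SD$ a model
category. Their factorizations depend on a choice of co-solution sets
and need not be functorial. They therefore do not obtain a model category
in the sense of Hovey \cite{Hovey} or Hirschhorn \cite{Hirschhorn}. In
this paper we determine exactly when functorial factorizations exist.

The difficulty has accompanied the subject from the start. The
introduction of \cite{CD} says that functorial factorizations are lacking
in general, but the paper does not rule them out for any $\DD$. The
applications to Goodwillie calculus \cite{BCR} and the theory of
class-combinatorial model categories \cite{CR} are arranged so as to do
without them. Biedermann \cite[\S6]{Biedermann} does not expect them to
exist, and Chorny and White \cite[\S3]{CW} record that projective
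cofibrant replacement is not known to be functorial. For the strict model
structure on pro-categories, the corresponding problem of Isaksen has a
positive solution, due to Barnea and Schlank \cite{BS}.

For small functors the answer depends on $\DD$. Call two maps $A\to B$
and $A\to B'$ equivalent if each factors through the other. Our main
theorem (\ref{Main}) applies whenever $\SD$ is complete, as the modern
axioms require in any case. It says that the factorizations can be chosen
functorially if and only if the maps out of each object of $\DD$ fall
into a \emph{set} of equivalence classes, or equivalently, if and only if
$\SD$ is well-powered. They can then even be chosen to be simplicial
functors.

The criterion holds for sets, $G$-sets and simplicial vector spaces, and
for their opposites. It fails for the two examples studied in \cite{CD},
namely $\DD=\sS$ and $\DD=\sS^\op$. In these two cases no functor with
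cofibrant values is connected to the identity by natural weak
equivalences (\ref{Spaces}). We know of no earlier proof that a model
category admits no functorial factorizations.

The positive half rests on a general method for making co-solution sets
functorial (\ref{Functorial}). As an application, the functorial and
non-functorial versions of Chorny's generalized small object argument
\cite{ChornySOA} have the same scope in every locally presentable
category (\ref{SOA}). We end with two examples. The first shows that
completeness cannot be weakened to finite completeness in the main
theorem (\ref{Finite}). The second is a cocomplete $\DD$ for which no
other choice of cofibrations and fibrations restores functoriality
(\ref{NoStructure}). We leave open whether some other choice does so for
$\DD=\sS$ or $\DD=\sS^\op$.

\subsection{Notation}
We work in set theory with classes and global choice; a Grothendieck
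universe would serve equally well. Morphisms between two objects always
form a set, or a simplicial set $\hom(A,B)$. The underlying ordinary
category of $\DD$ is $\DD_0$, and $\pi_0\DD$ is the category with
morphism sets $\pi_0\hom(A,B)$. An ordinary category is regarded as a
simplicial category with discrete function complexes. Functors
$X\colon\DD\to\sS$ are simplicial, and $X_n\colon\DD_0\to\Sets$ is the
functor of $n$-simplices of $X$. Functors defined on $\SD$, and
functorial factorizations, are \emph{not} assumed to be simplicial unless
we say so.

A simplicial category is \emph{complete} if it has all small weighted
limits, and \emph{finitely complete} if it has finite limits and
cotensors with finite simplicial sets. Except where we refer to Quillen's
original axioms \cite{Quillen}, simplicial model categories are complete
and cocomplete. Functoriality of factorizations is not among our axioms.

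\section{Preliminaries on small functors and weak quotients}

A functor $\DD\to\sS$ is \emph{small} if it is a small weighted colimit
of representable functors $R^D=\hom(D,\text{--})$. The small functors
form a cocomplete simplicial category $\SD$, with colimits computed
objectwise \cite[Prop.~5.34]{Kelly}. Any limits which exist in $\SD$ are
objectwise too, by Yoneda's lemma. The monomorphisms and epimorphisms of
$\SD$ are the objectwise injections and surjections: test the former on
the objects $R^D\times\Delta^n$, and use cokernel pairs for the latter.

\begin{remark}\label{DayLack}
Day and Lack \cite[Thm.~3.8, Cor.~3.9]{DL} proved that $\SD$ is complete
if and only if every small weighted limit of representable functors is
small. In particular $\SD$ is complete if $\DD$ is cocomplete. Their work
extends Freyd's results on set-valued functors \cite{FreydLucid}; see
also the recent preprint \cite{CL}.
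\end{remark}

\begin{definition}[\cite{CD}]
A collection $\LL$ of objects of a category is \emph{locally small} if
each object $X$ has a \emph{co-solution set}: a set of members of $\LL$
such that every map $L\to X$ with $L\in\LL$ factors through one of them.
\end{definition}

A small functor $X$ is a quotient of a coproduct
$\coprod_i R^{D_i}\times K_i$. Using the vertices of the $K_i$, we get a
map to $X$ from a small coproduct of representables which is objectwise
surjective on vertices. Thus the representables are locally small in
$\SD$, as observed in \cite[Lemma~3.5]{CD}. It also follows that $X_0$ is
\emph{petty} in the sense of \cite{FreydLucid}, that is, a quotient of a
small coproduct of representable set-valued functors.

\begin{definition}
For a map $u\colon A\to B$ in an ordinary category $\BB$, let
$\langle u\rangle\subset\BB(A,\text{--})$ be the subfunctor of maps which
factor through $u$. Two maps $u,u'$ with domain $A$ define the same
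\emph{weak quotient} of $A$ if $\langle u\rangle=\langle u'\rangle$, that
is, if each factors through the other. We call $\BB$ \emph{weakly
well-copowered} if each object has only a set of weak quotients.
\end{definition}

Weak quotients are dual to the weak subobjects of Grandis \cite{Grandis}.

\begin{lemma}\label{Petty}
If $\BB$ is weakly well-copowered, then a petty functor $\BB\to\Sets$ has
only a set of subfunctors, and each of them is petty.
\end{lemma}

\begin{proof}
A subfunctor of $\BB(A,\text{--})$ is a union of subfunctors
$\langle u\rangle$, and these form a set. This settles the representable
case. A subfunctor of a quotient of $\coprod_i\BB(A_i,\text{--})$ is the
image of its preimages in the functors $\BB(A_i,\text{--})$.
\end{proof}

\begin{lemma}\label{WellPowered}
Suppose that $\SD$ is finitely complete. Then $\SD$ is well-powered if
and only if $\DD_0$ is weakly well-copowered. In that case $\SD$ is also
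well-copowered.
\end{lemma}

\begin{proof}
For $u\colon A\to B$, the image of $u^*\colon R^B\to R^A$ is small, being
the coequalizer of the kernel pair of $u^*$. Its functor of vertices is
$\langle u\rangle$. So distinct weak quotients of $A$ give distinct
subobjects of $R^A$.

Conversely, a subobject of $X$ is determined by the subfunctors which it
defines in the functors $X_n$. Each $X_n=(X^{\Delta^n})_0$ is petty, so
Lemma~\ref{Petty} applies. Finally, a quotient of $X$ is determined by
its kernel pair, which is a subobject of $X\times X$.
\end{proof}

\section{Functorial factorizations in $\SD$}\label{MainSection}

Weak equivalences and fibrations in $\SD$ are defined objectwise, and
cofibrations by the left lifting property with respect to acyclic
fibrations. We call this the \emph{projective} structure.

\begin{theorem}\label{Main}
Let $\DD$ be any simplicial category. The projective structure makes
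$\SD$ a simplicial model category if and only if $\SD$ is complete. When
this is so, for instance when $\DD$ is cocomplete, the following are
equivalent:
\begin{enumerate}
\item both factorizations can be chosen to be simplicial functors;
\item at least one of the two factorizations can be chosen functorially;
\item there are a functor $Q\colon\SD\to\SD$ with cofibrant values and a
natural acyclic fibration $QX\to X$;
\item $\SD$ is well-powered;
\item $\DD_0$ is weakly well-copowered.
\end{enumerate}
\end{theorem}

\begin{remark}
We claim no novelty for the first assertion, which follows from the
argument of \cite{CD}. We repeat that argument in a form suited to our
purpose (\ref{Factor}). The new content is the equivalence of (1)--(5).
\end{remark}

We begin with the construction behind $(4)\Rightarrow(1)$. It makes no
reference to small functors.

\begin{proposition}\label{Functorial}
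Let $\KK$ be a complete, well-powered and well-copowered category, and
let $\LL$ be a locally small collection in $\KK$. Then one can assign
\begin{itemize}
\item to each object $X$, a set $I(X)$ and maps $\eps_i\colon L_i\to X$
with $L_i\in\LL$, for $i\in I(X)$, and
\item to each map $f\colon X\to Y$, a function $f_*\colon I(X)\to I(Y)$
and maps $f_i\colon L_i\to L_{f_*i}$, for $i\in I(X)$,
\end{itemize}
in such a way that:
\begin{enumerate}
\item[(a)] $\eps_{f_*i}f_i=f\eps_i$, and the assignment respects
identities and composition;
\item[(b)] every map $L\to X$ with $L\in\LL$ factors through some
$\eps_i$;
\item[(c)] if $f$ is a monomorphism, then $f_*$ is injective and each
$f_i$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\KK$ is complete and well-powered, every map factors, uniquely up
to unique isomorphism, as a strong epimorphism followed by a monomorphism
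\cite[\S4.4]{Borceux}. Choose one object in each isomorphism class, and
let $\EE$ be the category of the chosen objects and the strong
epimorphisms between them. For $T\in\EE$, the maps $e\colon T\to T_e$ of
$\EE$ form a set $\Quot(T)$. Preorder it by putting $e\le e'$ if $e'$
factors through $e$. The factorization $T_e\to T_{e'}$ is then unique and
lies in $\EE$, so $e\mapsto T_e$ is a functor on $\Quot(T)$.

\smallskip
\emph{Step 1: two filtrations.}
Enumerate the objects of $\EE$ by ordinals. Let $\KK_\alpha$ be the set
of objects of $\EE$ which are strong quotients of an object with index
less than $\alpha$. Let $\rho(T)$ be the least $\alpha$ with
$T\in\KK_\alpha$. Then $\rho(T_e)\le\rho(T)$ for $e\in\Quot(T)$. Let
$\kappa_\alpha$ be an infinite cardinal which bounds the total number of
maps between objects of $\KK_\alpha$.

We choose an increasing sequence of sets $\LL_\alpha\subset\LL$ with the
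following property.
\begin{itemize}
\item[$(*)$] Let $G$ be a diagram with values in
$\KK_\alpha\cup\LL_\alpha$, indexed by a category with at most
$\kappa_\alpha$ morphisms. Then every map $L\to\lim G$ with $L\in\LL$
factors through a member of $\LL_\alpha$.
\end{itemize}
To construct $\LL_\alpha$, start from $\bigcup_{\beta<\alpha}\LL_\beta$.
Up to isomorphism there is only a set of diagrams of the stated size with
values in $\KK_\alpha$ and the set constructed so far. Adjoin a
co-solution set for the limit of each. Repeat this $\kappa_\alpha^+$
times, taking unions at limit stages. Since $\kappa_\alpha^+$ is regular,
any diagram as in $(*)$ is already present at some stage, so $(*)$ holds.

\smallskip
\emph{Step 2: supports.}
A \emph{support} on $T\in\EE$ is a functor $d\colon\Quot(T)\to\KK$ with
\[
d(e)\in\LL_{\rho(T_e)}\qquad\text{for all }e\in\Quot(T),
\]
together with a natural transformation $\varphi_e\colon d(e)\to T_e$. The
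supports on $T$ form a set $J(T)$. A map $e\colon T\to T'$ of $\EE$
induces $e_*\colon J(T)\to J(T')$, by restriction along the map
$\Quot(T')\to\Quot(T)$, $e'\mapsto e'e$. This makes $J$ a functor on
$\EE$.

\smallskip
\emph{Step 3: there are enough supports.}
Let $x\colon L\to T$ be a map with $L\in\LL$. We construct a support
$(d,\varphi)$ on $T$ and a cone $c_e\colon L\to d(e)$ such that
$\varphi_ec_e=ex$ for all $e$.

Well-order $\Quot(T)$ as $\{e_\xi\}$ so that $\rho(T_{e_\xi})$ is
nondecreasing in $\xi$. Put
\[
U_\xi=\{e\mid e\ge e_\eta\text{ for some }\eta<\xi\}.
\]
These sets are upward closed and exhaust $\Quot(T)$. We define
$(d,\varphi,c)$ on $U_\xi$ by induction, taking unions at limit ordinals.
Suppose that it is defined on $U_\xi$, and that $b=e_\xi$ does not lie in
$U_\xi$; otherwise there is nothing to do. Put $\alpha=\rho(T_b)$ and
\[
V=\{e\ge b\mid e\in U_\xi\},\qquad N=\{e\ge b\mid e\notin U_\xi\},
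\]
so that $U_{\xi+1}=U_\xi\sqcup N$. Every $e\in N$ has $\rho(T_e)=\alpha$.
Indeed $\rho(T_e)\le\alpha$, and if the inequality were strict, then $e$
would precede $b$ in the well-ordering and so would lie in $U_\xi$.

Consider the diagram formed by the objects $T_b$, $T_v$ and $d(v)$, for
$v\in V$, with the maps between the $T$'s, the maps between the $d(v)$'s,
and the $\varphi_v$. Its values lie in $\KK_\alpha\cup\LL_\alpha$. Since
$V$ injects into $\Quot(T_b)$, it has at most $\kappa_\alpha$ morphisms.
The maps $bx$, $vx$ and $c_v$ form a cone on it with vertex $L$. By $(*)$
this cone factors, through a map $c\colon L\to L'$, via a cone with
vertex $L'\in\LL_\alpha$. Denote the components of the new cone by
$\psi\colon L'\to T_b$ and $p_v\colon L'\to d(v)$. For $e\in N$ set
\[
d(e)=L',\qquad c_e=c,\qquad
\varphi_e=\bigl(L'\xrightarrow{\ \psi\ }T_b\to T_e\bigr).
\]
Send a relation $e\le e'$ within $N$ to the identity of $L'$, and a
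relation $e\le v$ with $e\in N$ and $v\in V$ to $p_v$. There are no other
new relations, because $U_\xi$ is upward closed and everything above an
element of $N$ lies in $N\cup V$. The equations
\[
d(v\le v')\,p_v=p_{v'},\qquad
\varphi_vp_v=(T_b\to T_v)\,\psi,\qquad
p_vc=c_v,\qquad \psi c=bx
\]
show that the extended $d$ is a functor, that $\varphi$ is natural, and
that the $c_e$ form a cone with $\varphi_ec_e=ex$. This completes the
induction. In particular $x$ factors through
$\varphi_{1_T}\colon d(1_T)\to T$.

\smallskip
\emph{Step 4: the assignment.}
For every subobject of every $X$, choose a representing monomorphism
$m\colon T\to X$ with $T\in\EE$. Let $I(X)$ be the set of triples
$i=(m,d,\varphi)$, where $m\colon T\to X$ is one of the chosen
monomorphisms and $(d,\varphi)\in J(T)$. Put $L_i=d(1_T)$ and
$\eps_i=m\varphi_{1_T}$. Given $f\colon X\to Y$, there is exactly one
factorization $fm=m'e$ with $e$ in $\EE$ and $m'$ a chosen monomorphism.
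Put
\[
f_*i=\bigl(m',e_*(d,\varphi)\bigr),\qquad
f_i=d(1_T\le e)\colon d(1_T)\to d(e)=L_{f_*i}.
\]
Naturality of $\varphi$ and uniqueness of the factorization give (a).
Step~3, applied to the largest subobject of $X$, gives (b). If $f$ is a
monomorphism, then $e$ is an isomorphism. In that case $m'$ determines
$m$ and $e$, the function $e_*$ is bijective, and $1_T\le e\le 1_T$. This
gives (c).
\end{proof}

Call a small functor \emph{cellular} if it is built from the empty
functor by attaching cells $R^D\times\Delta^n$ along
$R^D\times\partial\Delta^n$. By Yoneda's lemma, cellular functors are
cofibrant. A \emph{cover} of $W\in\SD$ is a map $C\to W$ which has
cellular domain and is objectwise surjective on vertices. We have seen
that every $W$ is covered by a coproduct of representables.

\begin{lemma}\label{Cover}
If $\SD$ is complete and well-powered, then there are a simplicial
functor $C\colon\SD\to\SD$ and a simplicial natural transformation
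$CW\to W$ which is a cover for every $W$.
\end{lemma}

\begin{proof}
By \ref{WellPowered} we may apply Proposition~\ref{Functorial} to the
representables in $\SD$. We obtain an ordinary functor
$MW=\coprod_{i\in I(W)}L_i$ and a natural cover $\eps\colon MW\to W$. We
make it simplicial by a familiar device (cf.\ \cite{RSS}). Let $CW$ be
the realization of the simplicial object $[n]\mapsto M(W^{\Delta^n})$, so
that
\[
CW(D)_n=M(W^{\Delta^n})(D)_n .
\]
For $h\colon W\times\Delta^m\to W'$ and
$\theta\colon\Delta^n\to\Delta^m$, define
$h_\theta\colon W^{\Delta^n}\to W'^{\Delta^n}$ by
$h_\theta(w)(t)=h(w(t),\theta t)$. Define
$Ch\colon CW\times\Delta^m\to CW'$ on $n$-simplices by
$(z,\theta)\mapsto M(h_\theta)(z)$. The maps $h_\theta$ are compatible
with simplicial operators, identities and composition, so $C$ is a
simplicial functor. The map $CW\to W$ applies $\eps$ to an $n$-simplex
and then evaluates at the top simplex of $\Delta^n$. It is simplicially
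natural by the formula for $h_\theta$, and it agrees with $\eps$ on
vertices.

It remains to see that $CW$ is cellular. By (a), the sets
$I(W^{\Delta^n})$ form a simplicial set. Let $N_n$ be the coproduct of
the $L_i$ over its nondegenerate $n$-simplices $i$. A surjection
$\sigma\colon[n]\to[k]$ induces a split monomorphism
$W^{\Delta^k}\to W^{\Delta^n}$, so by (c) it identifies $L_i$ with
$L_{\sigma^*i}$. By the Eilenberg--Zilber lemma, the degeneracies
therefore give an isomorphism
\[
\coprod_{[n]\twoheadrightarrow[k]}N_k\;\cong\;M(W^{\Delta^n}).
\]
Hence the $n$th skeleton of the realization is obtained from the previous
one by attaching $N_n\times\Delta^n$ along $N_n\times\partial\Delta^n$.
\end{proof}

\begin{lemma}\label{Factor}
If $\SD$ is finitely complete, then the projective structure makes it a
simplicial model category in the sense of Quillen. If $\SD$ is complete
and well-powered, then both factorizations can be chosen to be simplicial
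functors.
\end{lemma}

\begin{proof}
Let $\Gamma$ be either the set of boundary inclusions or the set of horn
inclusions. For $f\colon X\to Y$ in $\SD$ and $g\colon K\to L$ in
$\Gamma$, the functor
\[
W_g(f)=X^K\times_{Y^K}Y^L
\]
is small. Choose a cover $C_g\to W_g(f)$. Its adjoint is a map from
$C_g\times K\to C_g\times L$ to $f$. Let $X^{(1)}$ be the pushout of $X$
along the coproduct, over $g\in\Gamma$, of the maps
$C_g\times K\to C_g\times L$, and let $f^{(1)}\colon X^{(1)}\to Y$ be the
induced map. Iterate, and let $Z$ be the colimit of the $X^{(k)}$.

Since $K$ is finite, a lifting problem of $g$ against $Z(D)\to Y(D)$
comes from a vertex of $W_g(f^{(k)})(D)$ for some $k$. This vertex lifts
to the cover, so the problem is solved in $X^{(k+1)}(D)$. Thus $Z\to Y$
is an acyclic fibration in the case of boundaries, and a fibration in the
case of horns.

Let $p\colon X'\to Y'$ be an acyclic fibration in the case of boundaries,
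or a fibration in the case of horns. Then $X'^L\to W_g(p)$ is an acyclic
fibration. Since $C_g$ is cofibrant, $C_g\times K\to C_g\times L$ has the
left lifting property with respect to $p$, and hence so does $X\to Z$. In
the case of horns $X\to Z$ is also objectwise anodyne. This gives both
factorizations.

If $f$ is an acyclic cofibration, then in the factorization by horns
$Z\to Y$ is an acyclic fibration. So $f$ is a retract of $X\to Z$, and it
has the left lifting property with respect to fibrations. The other
lifting axiom holds by definition. The retract and two-out-of-three
axioms are clear, and the cotensor form of SM7 is checked objectwise.

If $\SD$ is complete and well-powered, take $C_g=CW_g(f)$, with $C$ as in
Lemma~\ref{Cover}. Every step of the construction is then a simplicial
functor of $f$.
\end{proof}

We turn to the obstruction. Call a functor $P\colon\DD_0\to\Sets$
\emph{projective} if it is a retract of a small coproduct of
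representables. Maps out of a projective functor lift along objectwise
surjections, and the maps from it to any given functor form a set.

\begin{lemma}\label{Vertices}
Suppose that $\SD$ is finitely complete.
\begin{enumerate}
\item[(i)] If $Y$ is cofibrant, then $Y_0$ is projective.
\item[(ii)] If condition \textup{(2)} or \textup{(3)} of \ref{Main}
holds, then there are a functor $P$ from $\SD$ to the projective functors
$\DD_0\to\Sets$ and a natural surjection $PX\to X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to Y$ be a cofibration, and let $S$ be a coproduct summand of
$Y_0$ which is disjoint from the image of $X_0$. We claim that $S$ is
projective. Factor $X\to Y$ as in \ref{Factor}, using boundary inclusions
and covers by coproducts of representables. The acyclic fibration
$Z\to Y$ then has a section. Only the cells of dimension zero add
vertices, so $Z_0=X_0\sqcup F$, where $F$ is a coproduct of
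representables. The preimage of $S$ in $Z_0$ is a summand of $F$. It is a
coproduct of representables, because representables are indecomposable,
and $S$ is a retract of it. This proves the claim, and (i) is the case
$X=\emptyset$.

Under (3), take $PX=(QX)_0$. A functorial factorization into a
cofibration and an acyclic fibration implies (3). If the other
factorization is functorial, apply it to the inclusion of one end of a
cylinder:
\[
X\times\{0\}\longrightarrow ZX\longrightarrow X\times\Delta^1 .
\]
Let $PX\subset(ZX)_0$ be the preimage of $X_0\times\{1\}$. It is
projective by the claim. For a vertex $x$ of $X(D)$, the edge
$\{x\}\times\Delta^1$ lifts to an edge of $ZX(D)$ starting at the image
of $(x,0)$. The other end of this edge is an element of $PX(D)$ over $x$.
\end{proof}

The next argument is a count of the kind used by Freyd to show that a
category is not concrete \cite{FreydHomotopy,FreydConcrete}.

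\begin{lemma}\label{Obstruction}
Let either $\BB=\DD_0$ and $HX=X_0$, or $\BB=\pi_0\DD$ and $HX=\pi_0X$.
In both cases regard $HX$ as a functor $\DD_0\to\Sets$. Suppose that
there are a functor $P$ from $\SD$ to the projective functors
$\DD_0\to\Sets$ and a natural surjection $\eps\colon PX\to HX$. Then
$\BB$ is weakly well-copowered.
\end{lemma}

\begin{proof}
Fix $A\in\DD$. For $u\colon A\to B$ in $\DD_0$, form the pushout
\[
Z_u=R^A\sqcup_{R^B}R^A
\]
of $u^*$ with itself, with structure maps $l,r\colon R^A\to Z_u$. The
image of $H(u^*)$ in $HR^A=\BB(A,\text{--})$ is the weak quotient
$\langle u\rangle$, formed in $\BB$. Since $H$ preserves pushouts,
$\langle u\rangle$ is the equalizer of $Hl$ and $Hr$, and the map
$q=(Hl,Hr)\colon HR^A\sqcup HR^A\to HZ_u$ is surjective. As $PZ_u$ is
projective, there is a map $s\colon PZ_u\to HR^A\sqcup HR^A$ with
$qs=\eps$. We obtain a pair of maps
\[
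s\circ Pl,\ s\circ Pr\colon\ PR^A\rightrightarrows HR^A\sqcup HR^A .
\]
The source and target do not depend on $u$, so only a set of such pairs
can occur. It is enough to show that the pair determines
$\langle u\rangle$.

Let $E\subset PR^A$ be the objectwise equalizer of the pair. We claim
that $\eps(E)=\langle u\rangle$. Since $lu^*=ru^*$, the image of $P(u^*)$
lies in $E$. Since $\eps P(u^*)=H(u^*)\eps$ and $\eps$ is surjective,
$\eps(E)$ contains $\langle u\rangle$. Conversely, for $z$ in $E$ we have
\[
Hl(\eps z)=qs\,Pl(z)=qs\,Pr(z)=Hr(\eps z),
\]
so $\eps z$ lies in $\langle u\rangle$.
\end{proof}

\begin{proof}[Proof of \ref{Main}]
Completeness is one of the axioms, and it is sufficient by \ref{Factor}.
Clearly (1) implies (2) and (3). Each of (2) and (3) implies (5), by
\ref{Vertices}(ii) and \ref{Obstruction}. Conditions (4) and (5) are
equivalent by \ref{WellPowered}, and (4) implies (1) by \ref{Factor}.
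\end{proof}

\section{Examples: spaces, sets and vector spaces}

Fix a prime $p$. For an abelian group $G$, define $p^\alpha G$ by
$p^0G=G$ and $p^{\alpha+1}G=p(p^\alpha G)$, taking intersections at limit
ordinals. For each ordinal $\alpha$ there is an abelian $p$-group
$G_\alpha$ such that $p^\alpha G_\alpha$ is cyclic of order $p$; the
generalized Pr\"ufer groups have this property \cite{Fuchs}. Let
$x_\alpha$ generate $p^\alpha G_\alpha$. Homomorphisms preserve the
subgroups $p^\beta(\text{--})$, and $p^\beta G_\alpha=0$ for
$\beta>\alpha$. Hence
\begin{equation}\label{Height}
h(x_\beta)=0\quad\text{for every homomorphism }
h\colon G_\beta\to G_\alpha\text{ with }\beta>\alpha .
\end{equation}
The use of such groups in homotopy theory is due to Freyd
\cite{FreydHomotopy}.

\begin{theorem}\label{Spaces}
Let $\DD=\sS$ or $\DD=\sS^\op$. Neither factorization in the projective
model category $\SD$ can be chosen functorially. Moreover, no functor
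$Q\colon\SD\to\SD$ with cofibrant values is connected to the identity by
a zigzag of natural weak equivalences.
\end{theorem}

\begin{proof}
We show that $\pi_0\DD$ is not weakly well-copowered. Write $BG$ for the
nerve of a group $G$. Recall that $H_1$ is a functor on $\pi_0\sS$ and
that $H_1BG=G$ for abelian $G$. Let $\alpha<\beta$.

Let $u_\alpha\colon B\ZZ\to BG_\alpha$ be induced by $1\mapsto x_\alpha$.
If $u_\alpha=hu_\beta$ in $\pi_0\sS$, then $h_*x_\beta=x_\alpha$,
contrary to \eqref{Height}. So the $u_\alpha$ are distinct weak quotients
of $B\ZZ$ in $\pi_0\sS$.

Next choose homomorphisms $w_\alpha\colon G_\alpha\to\mathbb Q/\ZZ$ with
$w_\alpha(x_\alpha)\ne0$. If $Bw_\beta=Bw_\alpha\circ h$ in $\pi_0\sS$,
then $w_\beta(x_\beta)=w_\alpha(h_*x_\beta)=0$, again a contradiction. So
the $Bw_\alpha$ are distinct weak quotients of $B(\mathbb Q/\ZZ)$ in
$\pi_0\sS^\op$.

It follows that $\DD_0$ is not weakly well-copowered either, and
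Theorem~\ref{Main} gives the first assertion. A functor $Q$ as in the
second assertion would provide a natural surjection
$(QX)_0\to\pi_0QX\cong\pi_0X$. Its source is projective by
\ref{Vertices}(i), and this contradicts \ref{Obstruction}.
\end{proof}

\begin{remark}
A left Bousfield localization has the same cofibrations and acyclic
fibrations as the original structure. So no left Bousfield localization
of these two model categories has functorial factorizations. This applies
to the homotopy model structure on $\sS^{\sS}$ \cite[\S3]{CW}. On the
other hand, $\sS^{\sS^\op}$ is Quillen equivalent to Farjoun's
equivariant model category of maps of spaces \cite[\S4]{CD}, which has
functorial factorizations \cite{ChornyLoc}. Their existence is therefore
not invariant under Quillen equivalence.
\end{remark}

\begin{proposition}\label{Positive}
Let $\BB$ be a locally presentable category in which every object is a
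coproduct of members of a fixed set $\mathcal G$. Then $\BB$ and
$\BB^\op$ are weakly well-copowered.
\end{proposition}

\begin{proof}
Let $B=\coprod_{i\in I}B_i$ with $B_i\in\mathcal G$, and write $B_J$ for
the coproduct over $J\subset I$. If $A$ is $\lambda$-presentable, a map
$u\colon A\to B$ factors through some $B_J$ with $|J|<\lambda$. Enlarge
$J$ by at most $|\mathcal G|$ indices, so that every member of
$\mathcal G$ which occurs in $B$ occurs in $B_J$. Then $B_J\to B$ has a
retraction, so $u$ defines the same weak quotient as $A\to B_J$. Such
maps form a set up to isomorphism.

For $w\colon B\to A$, let $J$ contain exactly one index for each pair
$(B_i,w|_{B_i})$ which occurs. The inclusion $B_J\to B$ and the folding
map $B\to B_J$ are maps over $A$. Again the maps $B_J\to A$ form a set up
to isomorphism.
\end{proof}

\begin{example}
The proposition applies to sets, to $G$-sets for a group $G$, and to
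vector spaces over a field. It also applies to simplicial vector spaces:
under the Dold--Kan correspondence, each is a sum of one-dimensional
complexes and two-dimensional acyclic complexes. Give the first three
categories the discrete enrichment and the last its usual one. If $\DD$
is any of these or its opposite, then $\DD$ is cocomplete, and $\SD$ has
simplicial functorial factorizations.
\end{example}

\section{Application: the generalized small object argument}

Let $\KK$ be a cocomplete category, $\Map\KK$ its category of maps, and
$I$ a class of maps. Write $I$-inj for the maps with the right lifting
property with respect to $I$, and $I$-cof for the maps with the left
lifting property with respect to $I$-inj. Chorny
\cite[Thm.~1.1]{ChornySOA} considers the following conditions.
\begin{enumerate}
\item[(A)] For some cardinal $\kappa$, the domains of all maps in $I$ are
$\kappa$-small relative to $I$-cof.
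\item[(B)] For each map $f$ there is a morphism $t_f\colon S(f)\to f$ in
$\Map\KK$, with $S(f)$ in $I$-cof, through which every morphism $i\to f$
with $i\in I$ factors.
\end{enumerate}
He proves that under (A) and (B) every map factors as a map in $I$-cof
followed by a map in $I$-inj. He also proves that the factorization is
functorial if $S$ is a functor and $t$ is natural. A model category is
\emph{class-cofibrantly generated} if its acyclic fibrations and its
fibrations are both of the form $I$-inj, for classes $I$ satisfying (A)
and (B).

\begin{theorem}\label{SOA}
Let $\KK$ be complete, cocomplete, well-powered and well-copowered; for
example, let $\KK$ be locally presentable. If $I$ satisfies \textup{(A)}
and \textup{(B)}, then $S$ and $t$ can be chosen functorially.
Consequently every class-cofibrantly generated model structure on $\KK$
has functorial factorizations.
\end{theorem}

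\begin{proof}
For the assertion about locally presentable categories see
\cite[Ch.~1]{AR}. Limits and colimits in $\Map\KK$ are componentwise, and
hence so are monomorphisms and epimorphisms. Thus $\Map\KK$ is complete,
well-powered and well-copowered.

The collection $I$-cof is locally small in $\Map\KK$. Indeed, factor
$f=qj$ with $j$ in $I$-cof and $q$ in $I$-inj. By the lifting property,
every morphism $l\to f$ with $l$ in $I$-cof factors through
$(1,q)\colon j\to f$. Now apply Proposition~\ref{Functorial} to this
collection, and let $S(f)$ be the coproduct of the resulting family of
maps $L_i$. It lies in $I$-cof. By (a), $S$ is a functor with a natural
map $S(f)\to f$, and (b) gives (B).
\end{proof}

\section{Example: finite limits are not enough}

Under Quillen's original axioms, $\SD$ need only be finitely complete
(\ref{Factor}). Well-poweredness is then still necessary for functorial
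factorizations, by \ref{Vertices}, \ref{Obstruction} and
\ref{WellPowered}. It is no longer sufficient.

\begin{proposition}\label{Finite}
There is an ordinary category $\DD$ such that $\SD$ is finitely complete
and well-powered, but neither projective factorization can be chosen
functorially.
\end{proposition}

\begin{proof}
An object of $\DD$ is a nonempty set $S$ with an ordinal $\ell(S)$ and a
family of \emph{bounded} subsets. This family is to contain the finite
subsets and to be closed under subsets and finite unions. A morphism
$S\to T$ is a function which preserves bounded subsets and which has
bounded image if $\ell(S)<\ell(T)$. Composites of morphisms are
morphisms: if neither of two composable morphisms has bounded image, then
$\ell$ does not increase along either.

Given morphisms $S_i\to T$ for $1\le i\le n$, with $n\ge1$, let
$U\subset T$ be the union of their images, with the induced bounded
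subsets. Put $\ell(U)=0$ if $U$ is bounded, and $\ell(U)=\ell(T)$
otherwise. In either case $\ell(U)\le\max_i\ell(S_i)$. So, up to
isomorphism, $U$ belongs to a set of objects which depends only on the
$S_i$. The given morphisms factor through the inclusion $U\to T$. This
inclusion has a retraction, which sends $T\setminus U$ to a point of $U$.

The case $n=1$ shows that $\DD$ is weakly well-copowered. The case $n=2$
shows that binary products of petty functors are petty. The terminal
functor is petty, since a one-point object maps to every object. By
\ref{Petty}, the petty functors are closed under finite limits. Each is a
coequalizer of coproducts of representables, since the kernel pair of a
surjection onto it from such a coproduct is petty. It follows that
$X\colon\DD\to\sS$ is small if and only if all $X_n$ are petty: use
$X=\int^nX_n\times\Delta^n$. For finite $K$, each $(X^K)_n$ is a finite
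limit of functors $X_m$. Hence $\SD$ is finitely complete, and it is
well-powered by \ref{WellPowered}.

Suppose that one of the factorizations is functorial. Let
$\eps\colon PX\to X_0$ be as in \ref{Vertices}(ii). For each $X$ choose a
coproduct of representables $F_X$ and maps $s_X\colon PX\to F_X$ and
$r_X\colon F_X\to PX$ with $r_Xs_X=1$.

Let $T$ be the set $\omega_1\times\omega$, and call a subset bounded if
it meets each row $\omega_1\times\{m\}$ in a finite set. We specify
$\ell(T)$ below. For $0<k<\omega_1$ choose an injection
$f_k\colon k\to\omega$, and consider the bounded set
\[
A_k=\{(i,m)\mid i<k,\ m\ge f_k(i)\}.
\]
Regard the $A_k$, and the sets $N_n=\{m\in\omega\mid m\ge n\}$, as
objects with $\ell=0$ in which every subset is bounded. Let $G$ be the
colimit of the $R^{N_n}$ along restriction. Its elements are germs at
infinity of sequences with bounded image. Choose $\ell(T)$ larger than
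$\ell(E)$ for every summand $R^E$ of every $F_{R^{A_k}}$.

Fix $v\in PR^T(T)$ with $\eps v=1_T$. An element $x\in X_0(T)$ is a map
$x\colon R^T\to X$. The element $s_X(Px(v))$ of $F_X(T)$ is a morphism
$e_x\colon E\to T$, for some summand $R^E$ of $F_X$. Let
$\sigma(x)\subset T$ be its image. We note two facts.
\begin{enumerate}
\item[(i)] $x$ lies in the image of $X_0(e_x)$, because
$x=\eps r_X(e_x)$.
\item[(ii)] $\sigma(tx)\subset\sigma(x)$ for every $t\colon X\to X'$.
Indeed the natural map $s_{X'}\circ Pt\circ r_X$ carries $e_x$ to
$e_{tx}$, so $e_{tx}$ factors through $e_x$ by Yoneda's lemma.
\end{enumerate}

Let $g_i\in G(T)$ be the germ of $m\mapsto(i,m)$, and let
$a_k\in R^{A_k}(T)$ be the inclusion. By (i), there is for each
$i<\omega_1$ an integer $m_i$ with $(i,m_i)\in\sigma(g_i)$. For $i<k$,
taking the germ along the $i$th column of $A_k$ defines a map
$R^{A_k}\to G$ which sends $a_k$ to $g_i$. By (ii), $\sigma(a_k)$
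contains $(i,m_i)$ for all $i<k$. Some value $m$ is taken by $m_i$ for
infinitely many $i$, and we may choose $k<\omega_1$ above infinitely many
of these $i$. Then $\sigma(a_k)$ is unbounded. But it is the image of a
morphism $E\to T$ with $\ell(E)<\ell(T)$, which is a contradiction.
\end{proof}

\section{Example: changing the cofibrations need not help}

So far the obstruction has used the shape of the projective cofibrations.
For some index categories it lies in the weak equivalences alone.

\begin{theorem}\label{NoStructure}
There is a cocomplete category $\DD$ such that no model structure on
$\SD$ whose weak equivalences are the objectwise ones has functorial
factorizations.
\end{theorem}

\begin{proof}
An object of $\DD$ is an abelian group $G$ with partial functions
$\tau_\xi$ from $G$ to $G$, one for each ordinal $\xi$, all but a set of
which are nowhere defined. A morphism is a homomorphism $h$ such that,
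whenever $\tau_\xi(g)$ is defined, $\tau_\xi(hg)$ is defined and equals
$h\tau_\xi(g)$. Let $\DD_\mu$ be the full subcategory in which $\tau_\xi$
is nowhere defined for $\xi\ge\mu$. It is the category of models of a
universal Horn theory, and so is cocomplete \cite{AR}. It is coreflective
in $\DD$, by forgetting operations. Every small diagram lies in some
$\DD_\mu$, so $\DD$ is cocomplete.

Let $A=\ZZ/p$, with no operations defined. Enumerate each of the groups
$G_\alpha$ of \eqref{Height} as $\{g_\xi\}$, and make it an object of
$\DD$ by defining only the values $\tau_\xi(x_\alpha)=g_\xi$. The map
$u_\alpha\colon A\to G_\alpha$, $1\mapsto x_\alpha$, is then an
epimorphism in $\DD$. So $u_\alpha^*\colon R^{G_\alpha}\to R^A$ is a
monomorphism. Let $Z_\alpha=R^A\sqcup_{R^{G_\alpha}}R^A$, with structure
maps $l_\alpha$ and $r_\alpha$. Let $Y(G)=K(G,2)$ be the standard
simplicial abelian group. Each $Y_n(G)$ is a finite power of $G$, so each
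$Y_n$ is representable and $Y$ is small. Also $Y$ is objectwise fibrant.

Suppose that $\SD$ has a model structure with objectwise weak
equivalences and a cofibrant replacement functor $Q$. Choose a simplicial
resolution $\widehat Y_\bullet$ of $Y$ in this structure. The sets of
maps $QX\to\widehat Y_n$ form a homotopy function complex $F(X)$, and $F$
is a strict contravariant functor from $\SD$ to $\sS$. The images of the
maps
\[
(Fl_\alpha,Fr_\alpha)\colon F(Z_\alpha)\longrightarrow F(R^A)\times F(R^A)
\]
are subobjects of a single simplicial set. So they coincide for two
ordinals $\alpha<\beta$. Since $F(u_\alpha^*)$ coequalizes $Fl_\alpha$
and $Fr_\alpha$, it also coequalizes $Fl_\beta$ and $Fr_\beta$. Thus the
two composites
\begin{equation}\label{Fork}
F(Z_\beta)\rightrightarrows F(R^A)\longrightarrow F(R^{G_\alpha})
\end{equation}
are equal.

By Dwyer and Kan \cite[\S4]{DK}, homotopy function complexes are
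naturally weakly equivalent to the function complexes of the hammock
localization. As functors to the homotopy category of spaces, they
therefore depend only on the weak equivalences. So we may compute
\eqref{Fork}, up to homotopy, in the projective structure. There $R^A$
and $R^{G_\alpha}$ are cofibrant. Since $u_\beta^*$ is a monomorphism,
the double mapping cylinder is a cofibrant replacement of $Z_\beta$.
Hence \eqref{Fork} becomes
\[
K(A,2)\times^h_{K(G_\beta,2)}K(A,2)\rightrightarrows K(A,2)
\xrightarrow{\ u_\alpha\ }K(G_\alpha,2),
\]
where the parallel maps are the two projections of the homotopy pullback.
Restrict to the subspace on which the second projection is the base
point. This is the homotopy fibre $\Phi$ of $K(A,2)\to K(G_\beta,2)$. We
conclude that the class
$u_\alpha\in H^2(K(A,2);G_\alpha)=\operatorname{Hom}(A,G_\alpha)$
restricts to zero on $\Phi$. Since $K(G_\beta,2)$ is simply connected and
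$\Phi$ is connected, the Serre spectral sequence shows that
\[
H^2(K(G_\beta,2);G_\alpha)\longrightarrow H^2(K(A,2);G_\alpha)
\longrightarrow H^2(\Phi;G_\alpha)
\]
is exact. So there is a group homomorphism $h\colon G_\beta\to G_\alpha$
with $hu_\beta=u_\alpha$. Then $h(x_\beta)=x_\alpha\ne0$, contrary to
\eqref{Height}.
\end{proof}

\end{document}
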